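\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\amp}{\mathrm{amp}}
\newcommand{\comp}{\mathrm{comp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{main}{Main Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corintro}{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conc}[thm]{The Concentration Lemma}
\newtheorem{wave}[thm]{The Wave Lemma}
\newtheorem*{lind}{Lindenstrauss' theorem}
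\newtheorem{qs}{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{The quasi-isometry type of $\Diff^k_+(\mathrm S^1)$ determines $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} We prove that the Polish groups of $C^k$ diffeomorphisms of the circle, $k=1,2,\dots$, are pairwise non quasi-isometric, and likewise for the closed interval. We also compute their word metrics up to constants, which solves a problem left open by Cohen. For a closed manifold of any dimension $d$, we find the optimal compression of a coarse embedding of $c_0$ into the group of $C^k$ diffeomorphisms. It follows that this group contains a quasi-isometric copy of every separable metric space if and only if $k\le d+1$.

\medskip
\noindent{\bf MSC 2020:} 20F65, 22A05, 37E10, 46B85, 57S05, 58D05.

\section*{Introduction}

The differentiability class of a group of diffeomorphisms can be recovered from its algebraic structure. This is a theorem of Filipkiewicz \cite{Fi82}, and even finitely generated subgroups are now known to detect regularity \cite{KK20,ENB26}. The underlying topological space is far less informative: the groups $\Diff^k_+([0,1])$ are all homeomorphic to the Banach space $C([0,1])$. This article deals with a third structure carried by these groups, their large-scale geometry.

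The framework is due to Rosendal \cite{Ro21}. Suppose that a connected Polish group has a symmetric neighborhood $S$ of the identity that is contained in some power of any other neighborhood. Up to quasi-isometry, the word metric of $S$ does not depend on the choice of $S$, and it coincides with the so-called \emph{maximal} metrics of the group. For a Banach space, one recovers the norm. For identity components of groups of transformations, the following was known.

\begin{itemize}
\item The group of homeomorphisms of a compact manifold has a well-defined quasi-isometry type, given by a fragmentation norm (Mann and Rosendal \cite{MR18}).
\item If $M$ is the interval or the circle and $k$ is finite, then $\Diff^k_+(M)$ has a well-defined quasi-isometry type (Cohen \cite{Co18}).
\item For the same $M$, the group $\Diff^1_+(M)$ is quasi-isometric to $C([0,1])$, and the group of diffeomorphisms with absolutely continuous derivative is quasi-isometric to a hyperplane of $L^1([0,1])$ (Cohen \cite{Co18,Co19}).
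\end{itemize}

In the last item, the word length is the norm of a cocycle for an isometric action, namely $\log Df$ in the first case and $D\log Df$ in the second. No cocycle is known to play this role in higher regularity; see \cite{EN26} for a recent study of the natural candidates. The quasi-isometry type of $\Diff^k_+(M)$ for $k\ge2$ is left open in \cite[\S1.2]{Co18}, and the lack of a closed form for its metric is pointed out in \cite[\S1]{Co19}. As far as we know, it had not been excluded that all these groups are quasi-isometric to $C([0,1])$. We show that they are all different.

\begin{main}\label{t:A}
Let each of $M,M'$ be the closed interval or the circle, and let $k,k'\ge1$ be integers. If $\Diff^k_+(M)$ and $\Diff^{k'}_+(M')$ are quasi-isometric, then $k=k'$.
\end{main}

The main invariant behind this statement can be computed in every dimension. Let $c_0$ be the space of real sequences tending to $0$, with the supremum norm. A map $\Phi$ from $c_0$ to a metric space is \emph{coarsely Lipschitz} if $\dist(\Phi(x),\Phi(y))\le L\|x-y\|+L$ for some $L$. Its \emph{compression} is the function
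$$\comp_\Phi(t):=\inf\{\dist(\Phi(x),\Phi(y)) : \|x-y\|\ge t\}.$$
We write $\Diff^k_0(M)$ for the identity component of the group of $C^k$ diffeomorphisms of $M$. Its quasi-isometry type is well defined (cf.\ Section \ref{s:notation}).

\begin{main}\label{t:B}
Let $M$ be a closed connected manifold or the closed interval, let $d\ge1$ be its dimension, and let $k\ge1$ be an integer. Set
$$\theta=\theta(k,d):=\begin{cases}1&\text{if }k\le d+1,\\ d/(k-1)&\text{if }k>d+1.\end{cases}$$
\begin{itemize}
\item[(i)] There are a coarsely Lipschitz map $\Phi:c_0\to\Diff^k_0(M)$ and $c>0$ such that $\comp_\Phi(t)\ge c\,t^\theta$ for all large $t$.
\item[(ii)] For every coarsely Lipschitz map $\Phi:c_0\to\Diff^k_0(M)$, there is $C$ such that $\comp_\Phi(t)\le C\,t^\theta$ for all $t\ge1$.
\end{itemize}
\end{main}

Composing the map of (i) with a quasi-isometric embedding and applying (ii), one sees that $\theta$ cannot decrease under such an embedding. Recall also that, by a theorem of Aharoni \cite{Ah74}, every separable metric space has a bi-Lipschitz embedding into $c_0$. We thus obtain the following.

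\begin{corintro}
Let $M,M'$ be as in the Main Theorem \ref{t:B}, of dimensions $d,d'$.
\begin{itemize}
\item[(i)] Every separable metric space embeds quasi-isometrically into $\Diff^k_0(M)$ if and only if $k\le d+1$.
\item[(ii)] If $k>d+1$ and $\Diff^k_0(M)$ is quasi-isometric to $\Diff^{k'}_0(M')$, then $\frac{k-1}d=\frac{k'-1}{d'}$.
\end{itemize}
\end{corintro}

Our last result is the closed form that was missing in dimension one. For $f\in\Diff^k_+(M)$, where $M$ is $[0,1]$ or $\R/\Z$ and $k\ge2$, let
$$\rho_f(x):=\min\Big\{1,\ \inf_{y\in M}\ \min_{1\le j\le k-1}\Big(|x-y|+|D^j\log Df(y)|^{-1/j}\Big)\Big\},
\qquad N(f):=\int_M\frac{dx}{\rho_f(x)}.$$
Here $|x-y|$ is the distance in $M$. Roughly, $\rho_f(x)$ is the largest scale at which $f$ stays within bounded $C^k$ distance of an affine map near $x$, and $N(f)$ counts the intervals of this size needed to cover $M$.

\begin{thmC}
Let $M$ be the closed interval or the circle, and let $k\ge2$. There is $C$ such that the word length $|f|$ of every $f\in\Diff^k_+(M)$ satisfies
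$$C^{-1}N(f)\le 1+|f|\le C\,N(f).$$
\end{thmC}

Thus, up to constants, the distance from $f$ to $g$ in any maximal metric is $N(fg^{-1})$. This may be seen as a smooth counterpart of the estimate of word length in Thompson's group $F$ by the size of a tree diagram \cite{BCS01}.

The upper bound of the Main Theorem \ref{t:B} starts from Kalton's method of interlacing sets \cite{Ka07}, which we adapt in Section \ref{s:conc}. It reduces the problem to diffeomorphisms that are very close to the identity up to order $k-1$. Cutting these at scale $\delta$ produces about $\delta^{-d}$ pieces, and enlarging a piece to unit size multiplies its $k$th derivative by $\delta^{k-1}$. The same balance singles out the regularity $k=d+1$ in Mather's work on commutators \cite{Ma74}. For the lower bound, we test the cocycle given by the logarithm of the Jacobian against plane waves, and we average over positions and directions. Theorem C is proved in Section \ref{s:formula}, the Main Theorem \ref{t:B} in Section \ref{s:comp}, and the Main Theorem \ref{t:A} in Section \ref{s:A}.

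The exponent $\theta$ does not separate the regularities $k\le d+1$. In dimension one, we do this with a second invariant. In higher dimension, we have not been able to do it.

\begin{qs}
If $\dim M=d\ge2$, are the groups $\Diff^k_0(M)$, $1\le k\le d+1$, pairwise non quasi-isometric?
\end{qs}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notation and terminology}\label{s:notation}

We let $M$ be as in the Main Theorem \ref{t:B}, and we write $G:=\Diff^k_0(M)$ and $m:=k-1$. In dimension one, $G=\Diff^k_+(M)$. Unless otherwise stated, $c$ and $C$ are positive constants that depend only on $M$, $k$ and fixed auxiliary choices. They may change from line to line.

Fix a Riemannian metric for which $M$ contains an isometric copy of the Euclidean cube $Q:=[0,1]^d$. We denote by $\|u\|_j$ the largest of the supremum norms of $u,\nabla u,\dots,\nabla^ju$. We also embed $M$ smoothly in a Euclidean space, so that $\|f-g\|_j$ makes sense for diffeomorphisms.

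A subset $\cB$ of $G$ is \emph{bounded} if $\|f\|_k$ and $\|f^{-1}\|_k$ are bounded on $\cB$. The second condition follows from the first if the elements of $\cB$ are $C^1$ close to the identity. By the chain rule, a product of bounded sets is bounded, and $\|u\circ g\|_j\le C_\cB\|u\|_j$ for $g\in\cB$ and $j\le k$. In particular,
\begin{equation}\label{e:right}
\|fg^{-1}-\id\|_j=\|(f-g)\circ g^{-1}\|_j\le C_\cB\,\|f-g\|_j\qquad(g\in\cB,\ j\le k).
\end{equation}
Let $\Pi$ be a smooth retraction of a tubular neighborhood onto $M$. For $M=[0,1]\subset\R$, take $\Pi:=\id$.

\begin{lem}\label{l:bounded}
There is $\eta>0$ such that the following hold for every neighborhood $V$ of the identity in $G$.
\begin{itemize}
\item[(i)] For every $R$, the set $\{f:\|f-\id\|_1\le\eta,\ \|f-\id\|_k\le R\}$ lies in some power of $V$.
\item[(ii)] If $k\ge2$, every bounded subset of $G$ lies in some power of $V$.
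\end{itemize}
\end{lem}

\begin{proof}
For $f$ as in (i) and $t\in[0,1]$, let $f_t:=\Pi\circ(\id+t(f-\id))$. If $\eta$ is small, these maps are $C^1$ close to the identity. They are thus diffeomorphisms, and they form a bounded subset of $G$. Moreover, $\|f_t-f_s\|_k\le C_R|t-s|$. By \eqref{e:right}, all the maps $f_{(i+1)/n}f_{i/n}^{-1}$ lie in $V$ for some $n$ independent of $f$, which gives (i).

If $k\ge2$, a bounded set $\cB$ is totally bounded for $\|\cdot\|_1$. By \eqref{e:right}, there is a finite subset of $\cB$ that contains, for each $f\in\cB$, an element $g$ with $\|fg^{-1}-\id\|_1\le\eta$. Now (ii) follows from (i), since $V$ generates the connected group $G$.
\end{proof}

In dimension one, this lemma is contained in \cite{Co18}. We set
$$S:=\{f\in G:\|f-\id\|_k<\eta,\ \|f^{-1}-\id\|_k<\eta\},$$
we let $|f|$ be the word length of $f$ with respect to $S$, and $\dist(f,g):=|fg^{-1}|$. By (i), this metric represents the quasi-isometry type of $G$. Its balls are bounded sets. Conversely, if $k\ge2$, the word length is bounded on every bounded set, by (ii).

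Suppose $k\ge2$. An \emph{oscillation} is a bounded sequence $(f_\nu)$ in $G$ such that $\|f_\nu-\id\|_{k-1}\to0$. Its \emph{amplitude} is
$$\amp(f_\nu):=\limsup_{\nu\to\infty}\|f_\nu-\id\|_k.$$

\begin{lem}\label{l:amp}
Oscillations form a group under termwise composition. One has $\amp(f_\nu^{-1})=\amp(f_\nu)$ and $\amp(f_\nu g_\nu)\le\amp(f_\nu)+\amp(g_\nu)$.
\end{lem}

\begin{proof}
The first claim follows from the identities
$$f^{-1}-\id=(\id-f)\circ f^{-1},\qquad fg-\id=(f-\id)\circ g+(g-\id).$$
Now let $(g_\nu)$ be an oscillation, and let $(u_\nu)$ be bounded in $C^k$ and tend to $0$ in $C^{k-1}$. In the chain rule for $\nabla^k(u_\nu\circ g_\nu)$, every term other than $\nabla^ku_\nu(Dg_\nu,\dots,Dg_\nu)$ contains a lower order derivative of $u_\nu$, hence tends to $0$. Since the norm of $Dg_\nu$ tends to $1$, we get $\limsup\|u_\nu\circ g_\nu\|_k\le\limsup\|u_\nu\|_k$. The same two identities give the remaining claims.
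\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The starting idea: interlacing sets and compactness}\label{s:conc}

The $C^k$ norm of a word of length $n$ may be exponentially large in $n$. For products of oscillations, it grows only linearly, by Lemma \ref{l:amp}. The next lemma says that every coarsely Lipschitz image of $c_0$ exhibits this linear behavior. The configuration of points and the use of Ramsey's theorem come from \cite{Ka07}. The weak compactness used there is replaced by the Arzel\`a--Ascoli theorem.

\begin{conc}\label{l:conc}
Suppose $k\ge2$, and let $\Phi:c_0\to G$ be coarsely Lipschitz. There is $C_\Phi\ge1$ with the following property. For every integer $n\ge1$, there are $x_\nu,y_\nu\in c_0$ with $\|x_\nu-y_\nu\|=n$ such that $(\Phi(y_\nu)\Phi(x_\nu)^{-1})$ is an oscillation of amplitude at most $C_\Phi\,n$.
\end{conc}

\begin{proof}
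Since balls of $G$ are bounded, there is $C_\Phi\ge1$ such that $\|\Phi(y)\Phi(x)^{-1}-\id\|_k\le C_\Phi$ whenever $\|x-y\|\le1$.

Fix $n$. To each set $A$ of $n$ positive integers, associate the vector $x_A:=\sum_{a\in A}\mathbf 1_{[1,a]}\in c_0$. These vectors have norm $n$, so the $\Phi(x_A)$ form a bounded set. For each $\nu$, this set can be split into finitely many parts of diameter at most $1/\nu$ for $\|\cdot\|_{k-1}$. By Ramsey's theorem, there are integers $a_1<\dots<a_{2n}$, depending on $\nu$, such that all their $n$-element subsets $A$ have $\Phi(x_A)$ in the same part.

For $0\le i\le n$, let $z_{i,\nu}$ be the vector associated to $\{a_{i+1},\dots,a_{i+n}\}$. For $i<n$, the difference $z_{i+1,\nu}-z_{i,\nu}$ is the indicator function of $(a_{i+1},a_{i+n+1}]$, so it has norm $1$. All these intervals contain $a_{n+1}$, hence $\|z_{n,\nu}-z_{0,\nu}\|=n$. By \eqref{e:right}, each sequence $(\Phi(z_{i+1,\nu})\Phi(z_{i,\nu})^{-1})_\nu$ is an oscillation, and its amplitude is at most $C_\Phi$. We conclude by Lemma \ref{l:amp}, with $x_\nu:=z_{0,\nu}$ and $y_\nu:=z_{n,\nu}$.
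\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The word length on the interval and the circle}\label{s:formula}

\subsection{General idea and discussion}

In this section, $M$ is $[0,1]$ or $\R/\Z$, and $k\ge2$. A \emph{weight} for $f\in G$ is a Lipschitz function $w:M\to[1,\infty)$ such that
$$|Dw|\le w^2\ \text{ a.e.}\qquad\text{and}\qquad|D^j\log Df|\le w^j\ \text{ for }1\le j\le m.$$
The first condition says that $1/w$ is $1$-Lipschitz. Hence $1/\rho_f$ is the smallest weight, and $N(f)\ge1$ is the smallest integral of a weight. If $w\ge1$ satisfies these inequalities up to a factor $C\ge1$, then $Cw$ is a weight. In particular, $N$ is bounded on $S$. We will also use that
\begin{equation}\label{e:logs}
\|\log Df\|_\infty\le N(f)\qquad\text{and}\qquad\|\log\rho_f\|_\infty\le2N(f).
\end{equation}
The first inequality holds because $\log Df$ vanishes somewhere. The second follows from $N(f)\ge\int_0^{1/2}(t+\min\rho_f)^{-1}dt$.

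Let $I_0:=[\frac1{16},\frac{15}{16}]$. Theorem C rests on three statements. The first gives the lower bound. The second builds a short word by sweeping the support of $f$ from left to right, at the scale $\rho_f$. The third removes the restriction on the support.

\begin{prop}\label{p:subadd}
There is $C$, independent of $n$, such that $N(f_n\cdots f_1)\le C\sum_{i}N(f_i)$ for all $n\ge1$ and $f_1,\dots,f_n\in G$.
\end{prop}

\begin{prop}\label{p:sweep}
If $f\in G$ is supported in $I_0$, then $|f|\le C\,N(f)$.
\end{prop}

\begin{prop}\label{p:ends}
For every $f\in G$, there are $h,h'\in G$ with $|h|+|h'|\le C\,N(f)$ such that $hfh'$ is supported in $I_0$.
\end{prop}

\begin{proof}[Proof of Theorem C]
Applied to a shortest word for $f$, Proposition \ref{p:subadd} gives $N(f)\le C(1+|f|)$. Now take $h,h'$ as in Proposition \ref{p:ends}. By the inequality just proved and Proposition \ref{p:subadd} again, $N(hfh')\le C\,N(f)$. Proposition \ref{p:sweep} then yields $|f|\le|h|+|hfh'|+|h'|\le C\,N(f)$.
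\end{proof}

\subsection{Adding up weights}

\begin{proof}[Proof of Proposition \ref{p:subadd}]
Let $g_1:=\id$, $g_{i+1}:=f_ig_i$, $u_i:=\log Df_i$ and $w_i:=1/\rho_{f_i}$. Set
$$\omega_i:=(w_i\circ g_i)\,Dg_i,\qquad w:=\omega_1+\dots+\omega_n.$$
Then $w\ge\omega_1\ge1$ and $\int w=\sum N(f_i)$. We claim that
\begin{equation}\label{e:ind}
|D^j\log Dg_i|\le C_j\,w^j\qquad(1\le i\le n+1,\ 1\le j\le m),
\end{equation}
where $C_j$ depends only on $j$. We have $\log Dg_i=\sum_{l<i}u_l\circ g_l$, so \eqref{e:ind} holds for $j=1$ with $C_1=1$. Assume that it holds up to order $j-1$. Differentiating $Dg_l=\exp(\log Dg_l)$, we get $|D^ag_l|\le C\,Dg_l\,w^{a-1}$ for $1\le a\le j$. Now $D^j(u_l\circ g_l)$ is a universal linear combination of terms
$$(D^pu_l\circ g_l)\,D^{a_1}g_l\cdots D^{a_p}g_l,\qquad p\ge1,\quad a_1+\dots+a_p=j.$$
Each of them is bounded by $C\omega_l^pw^{j-p}\le C\omega_lw^{j-1}$. Summing over $l$ proves \eqref{e:ind}.

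Finally, $|D\omega_i|\le\omega_i^2+\omega_i|D\log Dg_i|\le2\omega_iw$ almost everywhere, so $|Dw|\le2w^2$. Hence $Cw$ is a weight for $g_{n+1}$, with $C$ depending only on $k$.
\end{proof}

\subsection{Sweeping the support}

Let $\cA$ be the group of increasing $C^k$ diffeomorphisms of $\R$ that are affine near $-\infty$ and near $+\infty$. Let $\cA_L$ consist of those $s\in\cA$ that are affine on $(-\infty,-L]$ and on $[L,\infty)$, and satisfy $|s(0)|\le L$ and $|D^j\log Ds|\le L$ for $0\le j\le m$.

We embed $\cA$ into $G$ by the flattening trick of Muller and Tsuboi (see \cite{Ts84}). Fix a smooth diffeomorphism $\kappa:\R\to(0,1)$ that is the identity on $I_0$, and whose inverse equals $-\exp\exp(1/y)$ near $0$ and $\exp\exp(1/(1-y))$ near $1$. If $s(z)=\alpha z+\beta$ near $-\infty$, then, for small $y>0$,
$$\frac1{\kappa s\kappa^{-1}(y)}=\frac1y+\log\Big(1+e^{-1/y}\log\big(\alpha-\beta\exp(-e^{1/y})\big)\Big).$$
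The last term is infinitely flat at $0$, locally uniformly in $(\alpha,\beta)$. The same happens at $1$. Thus $s\mapsto\kappa s\kappa^{-1}$ is a homomorphism from $\cA$ to $G$ that sends each $\cA_L$ to a bounded set. We identify $\cA$ with its image. By Lemma \ref{l:bounded}, the word length is bounded on each $\cA_L$.

\begin{proof}[Proof of Proposition \ref{p:sweep}]
View $f$ as an element of $\cA$ equal to the identity outside $I_0$. Extend $\rho_f|_{I_0}$ to a $1$-Lipschitz function $\rho$ on $\R$ that is constant on each side of $I_0$. Define
$$x_0:=\tfrac1{16}-\tfrac12\rho(\tfrac1{16}),\qquad\rho_i:=\rho(x_i),\qquad x_{i+1}:=x_i+\tfrac12\rho_i,$$
so that $x_1=\frac1{16}$. Let $n$ be the first index for which $x_n\ge\frac{15}{16}$. On $[x_i,x_{i+1}]$ we have $\frac12\rho_i\le\rho\le\frac32\rho_i$, so the integral of $1/\rho$ over this interval is at least $\frac13$. Hence $n\le3N(f)+2$.

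Fix a smooth function $\psi$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[\frac12,\infty)$. Let $A_i(z):=x_i+\rho_iz$. Define $f_i\in\cA$ by requiring that it is the identity near $-\infty$ and that
$$D\log Df_i=(\psi\circ A_i^{-1})\cdot D\log Df.$$
Then $f_i$ equals $f$ on $(-\infty,x_i]$ and is affine on $[x_{i+1},\infty)$. In particular, $f_0=\id$ and $f_n=f$.

We claim that $s_i:=A_i^{-1}f_i^{-1}f_{i+1}A_i$ lies in $\cA_L$, with $L$ depending only on $k$. It is the identity on $(-\infty,0]$. To study it on $[0,\infty)$, let $B_i$ be the affine map tangent to $fA_i$ at $0$, and write $s_i=F^{-1}\tilde F$, where $F:=B_i^{-1}f_iA_i$ and $\tilde F:=B_i^{-1}f_{i+1}A_i$. Both maps fix $0$ with derivative $1$, and both are affine to the right of $A_i^{-1}(x_{i+2})\le\frac54$. Moreover, $\rho\ge\rho_i/4$ on $[x_i,x_{i+2}]$, so that $\rho_i^j|D^j\log Df|\le4^j$ there for $1\le j\le m$. Since $\rho_{i+1}/\rho_i\in[\frac12,\frac32]$, the Leibniz rule shows that $\log DF$ and $\log D\tilde F$ are uniformly bounded in $C^m$ on $[0,\infty)$. The claim follows.

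We now write
$$f=(f_0^{-1}f_1)\cdots(f_{n-1}^{-1}f_n)=A_0\,s_0\,(A_0^{-1}A_1)\,s_1\,(A_1^{-1}A_2)\cdots s_{n-1}\,A_{n-1}^{-1}.$$
The maps $A_i^{-1}A_{i+1}:z\mapsto\frac12+(\rho_{i+1}/\rho_i)z$ have bounded length, as do the $s_i$. Each of $A_0$ and $A_{n-1}$ is the product of a translation of size at most $1$ and, by \eqref{e:logs}, of at most $C\,N(f)$ homotheties with ratio in $[\frac12,1]$. Therefore, $|f|\le C\,N(f)$.
\end{proof}

\subsection{Reduction to an interior support}

\begin{proof}[Proof of Proposition \ref{p:ends}]
Rotations have bounded length, and post-composing with one does not change $N(f)$. So we may assume $f(0)=0$. Let $E$ be $\{0,1\}$ for the interval and $\{0\}$ for the circle, and let $U_e(r)$ be the closed $r$-neighborhood of $e\in E$. Fix $\zeta_e\in G$ that is the homothety of center $e$ and ratio $\frac12$ on $U_e(\frac14)$, and the identity on $U_{e'}(\frac14)$ if $E$ has another point $e'$.

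By \eqref{e:logs}, there are integers $0\le p_e,q_e\le C\,N(f)$ such that
$$2^{-p_e}\le\rho_f(e)\qquad\text{and}\qquad\tfrac12\le2^{q_e-p_e}Df(e)\le1.$$
Let $g:=(\prod_e\zeta_e^{q_e})^{-1}f\,(\prod_e\zeta_e^{p_e})$. In the coordinate centered at $e$, consider the map $x\mapsto2^{q_e}f(2^{-p_e}x)$ on $U_e(\frac18)$. Since $\rho_f\ge\frac78\,2^{-p_e}$ on $U_e(2^{-p_e}/8)$, the $j$th derivative of the logarithm of its derivative is at most $(8/7)^j$ in absolute value, for $1\le j\le m$. In particular, its derivative lies in $[\frac14,2]$. So it takes values in $U_e(\frac14)$, and therefore coincides with $g$.

Fix a smooth $\chi:M\to[0,1]$ supported in $\bigcup_eU_e(\frac18)$ and equal to $1$ on $\bigcup_eU_e(\frac1{16})$. Define $b\in G$ by $b(0)=0$ and $Db=\chi\,Dg+\tau(1-\chi)$, where the constant $\tau$ is such that $\int Db=1$. As $0\le\int\chi\,Dg\le\frac12$, we have $\tau\in[\frac12,\frac43]$. Hence $b$ lies in a fixed bounded set, and $|b|\le C$. It agrees with $g$ outside $I_0$, so $b^{-1}g$ is supported in $I_0$.
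\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The compression of $c_0$ in every dimension}\label{s:comp}

\subsection{General idea and discussion}

We return to a general $M$. Both parts of the Main Theorem \ref{t:B} come from estimating the length of rapidly oscillating diffeomorphisms. Here is the upper estimate.

\begin{prop}\label{p:upper}
Suppose $k\ge2$. Every oscillation $(f_\nu)$ of amplitude at most $R$, where $R\ge1$, satisfies $\limsup|f_\nu|\le C\,R^{d/(k-1)}$.
\end{prop}

For the lower estimate, fix $\eta'>0$ so small that every smooth vector field $v$ supported in the interior of $Q$ with $\|v\|_k\le\eta'$ has its time-$1$ map in $S$. We need many such fields with disjoint supports. The next statement provides them, since the support can be made small without affecting the constant.

\begin{prop}\label{p:lower}
There is $c>0$ with the following property. Let $\Omega\subset(0,1)^d$ be open with $\vol(\Omega)\ge\frac12$, and let $T\ge1$ and $\eps>0$. Then there are a compact set $K\subset\Omega$ of volume less than $\eps$ and a smooth vector field $v$ supported in $K$, with $\|v\|_k\le\eta'$ and flow $(\varphi^t)$, such that
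$$|f|\ge c\,t^\theta\qquad\text{whenever $f\in G$ agrees with $\varphi^t$ on $K$ and $1\le t\le T$.}$$
\end{prop}

\begin{proof}[Proof of the Main Theorem \ref{t:B}]
Part (ii) is obvious if $\theta=1$. Otherwise, the Concentration Lemma \ref{l:conc} and Proposition \ref{p:upper} give $\comp_\Phi(n)\le C(C_\Phi n)^\theta$ for every integer $n\ge1$. This suffices, as $\comp_\Phi$ is nondecreasing.

For (i), enumerate the pairs $(j,a)\in\N\times(\Z\setminus\{0\})$. For the $i$th pair, $i\ge1$, apply Proposition \ref{p:lower} with $T=|a|$, $\eps=2^{-i-1}$, and $\Omega$ the complement in $(0,1)^d$ of the compact sets already chosen. This gives vector fields $v_{j,a}$ supported in pairwise disjoint sets $K_{j,a}$. For $x\in c_0$, let
$$t_{j,a}(x):=\max\{0,\ \tfrac12|a|-|x_j-a|\}.$$
This vanishes unless $|a|<2|x_j|$, which happens for finitely many pairs only. Let $\Phi(x)$ be the time-$1$ map of $\sum t_{j,a}(x)\,v_{j,a}$.

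Let $x,y\in c_0$ and $\Delta:=\|x-y\|$. Then $\Phi(x)\Phi(y)^{-1}$ is the time-$1$ map of $\sum(t_{j,a}(x)-t_{j,a}(y))\,v_{j,a}$. This field has $C^k$ norm at most $\eta'\Delta$, hence $\dist(\Phi(x),\Phi(y))\le\Delta+1$.

Suppose now that $\Delta\ge8$, and pick $j$ with $|x_j-y_j|=\Delta$. Exchanging $x$ and $y$ if needed, we have $|x_j|\ge\Delta/2$. Let $a$ be an integer closest to $x_j$, and let $t:=t_{j,a}(x)-t_{j,a}(y)$. If $t_{j,a}(y)=0$, then $t\ge\frac12(|a|-1)\ge\frac14(\Delta-3)$. Otherwise, $t=|y_j-a|-|x_j-a|\ge\Delta-1$. In both cases, $1\le\Delta/8\le t\le|a|$. On $K_{j,a}$, the map $\Phi(x)\Phi(y)^{-1}$ agrees with the time-$t$ map of $v_{j,a}$. Thus $\dist(\Phi(x),\Phi(y))\ge c\,(\Delta/8)^\theta$.
\end{proof}

\subsection{Short words for oscillations}

We will cut an oscillation into small pieces and enlarge each piece by a conjugacy. A single conjugating map has length of order $\log R$. To avoid paying this for every piece, we order the pieces along a tree, so that most letters cancel.

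\begin{proof}[Proof of Proposition \ref{p:upper}]
If $M$ is the interval, the constant function $CR^{1/m}$ is a weight for $f_\nu$ when $\nu$ is large, and Theorem C applies. So assume that $M$ is closed. We drop the index $\nu$ from the notation. All the constants $C$ below are independent of $R$.

\medskip
\noindent\underline{Step 1: the conjugating maps.} Fix finitely many smooth charts onto $\R^d$, indexed by $\alpha$, and a smooth partition of unity $(\beta_\alpha)$ on $M$ such that $\beta_\alpha$ is supported in the cube $P_0:=[0,1]^d$ of the chart $\alpha$. For a cube $P$, let $2P$ and $3P$ be the concentric cubes with two and three times its side.

In each chart, and for each $e\in\{0,1\}^d$, let $a_e\in G$ be the time-$1$ map of a compactly supported smooth vector field equal to $(\log2)(e-x)$ on $3P_0$. Then $a_e(x)=(x+e)/2$ on $3P_0$, and $a_e(3P_0)\subset3P_0$. Let $q\ge0$ be the least integer with $2^{qm}\ge R$, and let $\delta:=2^{-q}$. The dyadic subcubes $P$ of $P_0$ of side $\delta$ correspond to the words $(e_1,\dots,e_q)$, in such a way that $a_P:=a_{e_1}\cdots a_{e_q}$ restricts to the homothety of ratio $\delta$ from $3P_0$ onto $3P$.

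\medskip
\noindent\underline{Step 2: fragmentation.} Choose smooth functions $\gamma_P\ge0$ supported in $2P$ whose sum is $1$ on $P_0$. The products $\beta_\alpha\gamma_P$ form a partition of unity on $M$. List them as $\chi_1,\dots,\chi_p$, in the lexicographic order of $(\alpha,e_1,\dots,e_q)$. For $1\le j\le p+1$, let
$$\sigma_j:=\sum_{i\ge j}\chi_i,\qquad f_j:=\Pi\circ\big(\id+\sigma_j\,(f-\id)\big).$$
For large $\nu$, these maps belong to $G$. The functions $\sigma_j$ take values in $[0,1]$ and do not depend on $\nu$. Any term of $\nabla^k(\sigma_j(f-\id))$ in which $\sigma_j$ is differentiated contains a derivative of $f-\id$ of order less than $k$, so it tends to $0$. Hence $f_j$ is an oscillation of amplitude at most $CR$. By Lemma \ref{l:amp}, so is $h_j:=f_jf_{j+1}^{-1}$. We have $f=h_1\cdots h_p$.

Let $(\alpha,P)$ correspond to $j$. The map $h_j$ is the identity outside $f_{j+1}(2P)$, which lies in the interior of $3P$ for large $\nu$. Thus $b_j:=a_P^{-1}h_ja_P$ is supported in $3P_0$, where it satisfies
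$$b_j-\id=\delta^{-1}(h_j-\id)\circ a_P$$
in the chart $\alpha$. So $b_j$ is an oscillation of amplitude at most $C\delta^{k-1}R\le C$. By Lemma \ref{l:bounded}, $|b_j|\le C$ for large $\nu$.

\medskip
\noindent\underline{Step 3: counting letters.} The ordered product of the factors $h_j=a_Pb_ja_P^{-1}$ that come from a given chart equals
$$\prod_{e_1}a_{e_1}\Big(\prod_{e_2}a_{e_2}\Big(\cdots\Big(\prod_{e_q}a_{e_q}\,b_j\,a_{e_q}^{-1}\Big)\cdots\Big)a_{e_2}^{-1}\Big)a_{e_1}^{-1}.$$
This expression contains $2^{dq}$ maps $b_j$ and $2(2^d+\dots+2^{dq})\le4\cdot2^{dq}$ maps $a_e^{\pm1}$. Therefore, $|f|\le C\,2^{dq}\le CR^{d/m}$ for large $\nu$.
\end{proof}

\subsection{Long words for waves}

Let $Jf$ denote the absolute value of the Jacobian determinant of $f$. If $f=s_n\cdots s_1$ with $s_i\in S$, and $g_i:=s_{i-1}\cdots s_1$, then
\begin{equation}\label{e:cocycle}
\log Jf=\sum_{i=1}^nu_i\circ g_i,\qquad\text{where }u_i:=\log Js_i\text{ satisfies }\|u_i\|_m\le C.
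\end{equation}
We will bound the contribution of each term to a plane wave. For $g\in G$, $x\in Q$ and a unit vector $\xi\in\R^d$, let
$$W_g(x,\xi):=\min\{|Dg(x)w|:w\in\R^d,\ \xi\cdot w=1\}=|(Dg(x)^*)^{-1}\xi|^{-1}.$$
This is the factor by which $g$ spreads apart the level sets of $y\mapsto\xi\cdot y$ near $x$. It is also the radial function of the image of the unit ball under $Dg(x)^*$. Computing the volume of this ellipsoid in polar coordinates gives $\int W_g(x,\xi)^d\,d\xi=Jg(x)$, where $d\xi$ is the uniform probability measure on the unit sphere. Consequently,
\begin{equation}\label{e:average}
\int_Q\int W_g(x,\xi)^d\,d\xi\,dx\le\vol(M)\qquad\text{for every }g\in G.
\end{equation}

Suppose $k\ge2$, and let $\cB\subset G$ be bounded. The pull-backs of the Riemannian metric by elements of $\cB$ are uniformly Lipschitz and uniformly positive definite on $Q$. So there is $r=r(\cB)>0$ such that, for all $g\in\cB$ and $w\in\R^d$,
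\begin{equation}\label{e:equi}
|Dg(x')w|\le2|Dg(x)w|\quad\text{and}\quad W_g(x',\xi')\le2W_g(x,\xi)\qquad\text{if }|x-x'|\le r,\ |\xi-\xi'|\le r.
\end{equation}

\begin{wave}\label{l:wave}
Let $k\ge2$ and let $\cB$ be bounded. Let $\chi\ge0$ be a smooth function of integral $1$, supported in a closed ball in $(0,1)^d$ of center $x$ and radius at most $r(\cB)$. For a unit vector $\xi$ and $\lambda\ge1$, set
$$\cI_\lambda(F):=\lambda^m\int F(y)\,\chi(y)\,e^{-i\lambda\xi\cdot y}\,dy.$$
There is $C'$, depending on $\cB$ and $\chi$, such that for all $g\in\cB$ and $u\in C^m(M)$,
$$|\cI_\lambda(u\circ g)|\le\big(2^mW_g(x,\xi)^m+C'/\lambda\big)\,\|u\|_m.$$
\end{wave}

\begin{proof}
Let $w$ realize the minimum that defines $W_g(x,\xi)$. Its norm is bounded in terms of $\cB$. Since $\xi\cdot w=1$, integrating by parts $m$ times in the direction $w$ gives
$$|\cI_\lambda(u\circ g)|=\Big|\int\partial_w^m\big(\chi\cdot(u\circ g)\big)\,e^{-i\lambda\xi\cdot y}\,dy\Big|.$$
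We have
$$\partial_w^m\big(\chi\cdot(u\circ g)\big)(y)=\chi(y)\,(\nabla^mu)_{g(y)}\big(Dg(y)w,\dots,Dg(y)w\big)+E(y),$$
where $E$ involves the derivatives of $u$ up to order $m-1$ and those of $g$ up to order $m=k-1$. Thus $E$ is compactly supported and $C^1$, with $\|E\|_1$ bounded by $\|u\|_m$ times a constant depending on $\cB$ and $\chi$. After one more integration by parts, its contribution is at most $C'\|u\|_m/\lambda$. By \eqref{e:equi}, the contribution of the first term is at most $2^mW_g(x,\xi)^m\|u\|_m$.
\end{proof}

By \eqref{e:average}, a short word must have small factors $W_{g_i}$ at some point and in some direction. These depend on the word, so we place waves near all points and in nearly all directions.

\begin{proof}[Proof of Proposition \ref{p:lower}]
Suppose first that $k=1$. Fix a smooth field $v_0$ supported in the unit ball, with $\|v_0\|_1\le\eta'$, that vanishes at $0$ and has positive divergence there. Let $K\subset\Omega$ be a small closed ball of center $x$ and radius $\delta$, and let $v(y):=\delta\,v_0((y-x)/\delta)$. If $f=\varphi^t$ on $K$, then $\log Jf(x)=t\,\mathrm{div}\,v_0(0)$, and \eqref{e:cocycle} gives $|f|\ge c\,t$.

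Suppose now that $k\ge2$. Let $\cB:=\{g:|g|\le T\}$ and $r:=r(\cB)$. Choose finitely many pairs $(x_l,\xi_l)$, with pairwise distinct $x_l\in\Omega$ and $|\xi_l|=1$, such that every $(x,\xi)$ with $x\in\Omega$ and $|\xi|=1$ is $r$-close to one of them. Choose disjoint closed balls $B_l\subset\Omega$ centered at the $x_l$, of radii at most $r$, whose union $K$ has volume less than $\eps$. Let $\psi_l:B_l\to[0,1]$ be a smooth function supported in the interior of $B_l$ and equal to $1$ on $\frac12B_l$. Let $\chi_l\ge0$ be smooth, of integral $1$, and supported in $\frac14B_l$. We denote by $\cI_{l,\lambda}$ the functional of the Wave Lemma for $\chi_l$ and $\xi_l$. With $\gamma:=\eta'/2$, set
$$v(y):=\gamma\,\lambda^{-k}\sum_l\psi_l(y)\,\sin(\lambda\,\xi_l\cdot y)\,\xi_l.$$
The frequency $\lambda$ will be chosen last. For large $\lambda$, we have $\|v\|_k\le\eta'$.

For $0\le s\le T$, the map $\varphi^s$ moves points by at most $\gamma T\lambda^{-k}$. On $\frac12B_l$, we have $\mathrm{div}\,v(y)=\gamma\lambda^{-m}\cos(\lambda\xi_l\cdot y)$. Hence, for large $\lambda$, $y\in\frac14B_l$ and $1\le t\le T$,
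$$\log J\varphi^t(y)=\int_0^t\mathrm{div}\,v(\varphi^s(y))\,ds=\gamma\lambda^{-m}\big(t\cos(\lambda\xi_l\cdot y)+O(T^2\lambda^{1-k})\big).$$
It follows that $\cI_{l,\lambda}(\log J\varphi^t)\to\gamma t/2$ as $\lambda\to\infty$, uniformly in $l$ and $t$.

Let $f$ agree with $\varphi^t$ on $K$, and let $n:=|f|$. If $n>T$, then $n\ge t^\theta$ and we are done. Otherwise, \eqref{e:cocycle} has at most $T$ terms, and all the $g_i$ lie in $\cB$. The Wave Lemma then gives, for every $l$,
$$\frac{\gamma t}2\le C\sum_{i=1}^nW_{g_i}(x_l,\xi_l)^m+o(1).$$
Here $C$ does not depend on $\Omega$, $T$ or $\eps$, and the error tends to $0$ as $\lambda\to\infty$, uniformly in $l$, $t$ and $f$. We fix $\lambda$ so that this error is at most $\gamma/4$. Since $t\ge1$, we obtain
\begin{equation}\label{e:t}
t\le C\sum_{i=1}^nW_{g_i}(x_l,\xi_l)^m\qquad\text{for every }l.
\end{equation}

By \eqref{e:average} and $\vol(\Omega)\ge\frac12$, there is $(x,\xi)$ with $x\in\Omega$ such that $\sum_iW_{g_i}(x,\xi)^d\le2n\,\vol(M)$. By \eqref{e:equi}, for some $l$ the numbers $W_i:=W_{g_i}(x_l,\xi_l)$ satisfy $\sum W_i^d\le Cn$. If $m\le d$, then $\sum W_i^m\le\sum(1+W_i^d)\le Cn$. If $m>d$, then $\sum W_i^m\le(\sum W_i^d)^{m/d}\le Cn^{m/d}$. In both cases, \eqref{e:t} yields $t\le Cn^{1/\theta}$.
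\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Distinguishing all regularities in dimension one}\label{s:A}

In dimension one, the only two regularities with the same exponent $\theta$ are $k=1$ and $k=2$. The following statement separates them.

\begin{prop}\label{p:notC}
If $M$ is the interval or the circle and $k\ge2$, then $\Diff^k_+(M)$ is not quasi-isometric to $C([0,1])$.
\end{prop}

\begin{proof}[Proof of the Main Theorem \ref{t:A}]
If the two groups are quasi-isometric, then $\theta(k,1)=\theta(k',1)$ by the Main Theorem \ref{t:B}. So either $k=k'$ or $\{k,k'\}=\{1,2\}$. The groups of orientation-preserving $C^1$ diffeomorphisms of the interval and of the circle are quasi-isometric to $C([0,1])$ by \cite{Co18,Co19}. Hence Proposition \ref{p:notC} rules out the second case.
\end{proof}

To prove the proposition, we use the pseudometric $\var(\log Df-\log Dg)$, where $\var$ is the total variation; see \cite{Co19} and \cite[\S1]{EN23}. As the total variation is invariant under changes of variable, $\var(\log Df)$ is subadditive under composition. For $k\ge2$ it is bounded on $S$, so
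\begin{equation}\label{e:var}
\var(\log Df-\log Dg)=\var(\log D(fg^{-1}))\le C\,\dist(f,g).
\end{equation}
This will show that $G$ retracts coarsely onto $\ell_1^n:=(\R^n,|\cdot|_1)$, with multiplicative constants independent of $n$. No space quasi-isometric to $C([0,1])$ can do so, because of the next classical fact, which we recall in the Appendix. Let $X_n$ be the space of real functions on $\{\pm1\}^n$ with the supremum norm. Let $j:\ell_1^n\to X_n$ be the isometric embedding given by $(jx)(\omega):=\omega\cdot x$.

\begin{lem}\label{l:proj}
If $r:X_n\to\ell_1^n$ is $K$-Lipschitz and $r\circ j=\id$, then $K\ge\sqrt{n/3}$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{p:notC}]
Fix $a\in G$ supported in $I_0$ such that $a(\frac12)=\frac12$ and $\log Da(\frac12)=1$. Given $n$, choose $h_1,\dots,h_n\in G$ that send $I_0$ to pairwise disjoint intervals. Define $\iota:\Z^n\to G$ and $\pi:G\to\R^n$ by
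$$\iota(x):=\prod_{i=1}^nh_ia^{x_i}h_i^{-1},\qquad\pi(f):=\Big(\log Df\big(h_i(\tfrac12)\big)-\log Df\big(h_i(\tfrac1{16})\big)\Big)_{1\le i\le n}.$$
Then $\pi\circ\iota=\id$. Since the factors of $\iota$ commute, and by \eqref{e:var},
$$\dist(\iota(x),\iota(y))\le|a|\,|x-y|_1+2\sum_i|h_i|,\qquad|\pi(f)-\pi(g)|_1\le C\,\dist(f,g).$$

Suppose that $\Psi:G\to C([0,1])$ is a quasi-isometry, with quasi-inverse $\Psi'$. The map $u:=\Psi\circ\iota$ satisfies $\|u(x)-u(y)\|_\infty\le L|x-y|_1+C_n$, where $L$ is independent of $n$. For an integer $T\ge1$ and $z\in X_n$, use McShane's extension formula to define
$$E_T(z):=\min\big\{u(x)+L\|z-jx\|\ :\ x\in\Z^n\cap[-T^2,T^2]^n\big\}.$$
This is a pointwise minimum of finitely many continuous functions, so it lies in $C([0,1])$. The map $E_T$ is $L$-Lipschitz, and $\|E_T(jx)-u(x)\|_\infty\le C_n$ for $x\in\Z^n\cap[-T^2,T^2]^n$. Now let
$$r_T(z):=\tfrac1T\,\pi\circ\Psi'\circ E_T(Tz).$$
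We have $|r_T(z)-r_T(z')|_1\le K\|z-z'\|+K/T$, with $K$ independent of $n$ and $T$. Moreover, $r_T(jx)\to x$ as $T\to\infty$ for every $x\in\R^n$. Indeed, for large $T$, the point $Tx$ is at bounded distance from $\Z^n\cap[-T^2,T^2]^n$, and $\pi\circ\Psi'\circ u$ is at bounded distance from the identity of $\Z^n$. In particular, $(r_T(z))_T$ is bounded for every $z$.

The pointwise limit $r$ of $(r_T)$ along a nonprincipal ultrafilter is $K$-Lipschitz and satisfies $r\circ j=\id$. For $n>3K^2$, this contradicts Lemma \ref{l:proj}.
\end{proof}

\begin{rem}
Endow our groups with the uniform structure whose entourages are the sets $\{(f,g):fg^{-1}\in V\}$, for $V$ a neighborhood of the identity. By Lemma \ref{l:bounded}, a uniformly continuous map between two of them is coarsely Lipschitz, so a uniform homeomorphism is a quasi-isometry. Thus the groups $\Diff^k_+([0,1])$, although homeomorphic, are pairwise non uniformly homeomorphic.
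\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Appendix: Lipschitz retractions onto $\ell_1^n$}

Lemma \ref{l:proj} combines the usual lower bound for the projection constant of $\ell_1^n$ with the following result from \cite{Li64} (see also \cite[Chapter 7]{BL00}).

\begin{lind}
Let $Y$ be a subspace of a finite-dimensional normed space $X$. If there is a $K$-Lipschitz retraction of $X$ onto $Y$, then there is a linear projection of $X$ onto $Y$ of norm at most $K$.
\end{lind}

\begin{proof}[Proof of Lemma \ref{l:proj}]
By this theorem, there is a linear map $P:X_n\to\ell_1^n$ with $\|P\|\le K$ and $P\circ j=\id$. Write $Pz=\sum_\omega z(\omega)\,p_\omega$. For each $\sigma\in\{\pm1\}^n$, the sum $\sum_\omega|\sigma\cdot p_\omega|$ is the norm of the functional $z\mapsto\sigma\cdot Pz$, so it is at most $K$. Khintchine's inequality states that $|p|_2\le\sqrt3\ \mathbb E\,|\sigma\cdot p|$ for $p\in\R^n$ and uniformly distributed $\sigma$. Taking the trace of $P\circ j$, we get
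$$n=\sum_\omega\omega\cdot p_\omega\le\sqrt n\sum_\omega|p_\omega|_2\le\sqrt{3n}\ \mathbb E\sum_\omega|\sigma\cdot p_\omega|\le\sqrt{3n}\,K,$$
which is the desired inequality.
\end{proof}

\end{document}
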